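\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\cc}[1]{\mathsf{#1}}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\VAL}{\operatorname{VAL}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\corr}{\operatorname{cor}}
\newcommand{\VNI}{V^{\mathrm{NI}}}
\newcommand{\VFI}{V^{\mathrm{FI}}}
\newcommand{\gsig}{\gamma_{\mathrm{sig}}}
\newcommand{\gmix}{\gamma_{\mathrm{mix}}}
\newcommand{\gea}{\gamma_{\mathrm{EA}}}
\newcommand{\umax}{u_{\max}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}
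\title{Necessary and Sufficient Conditions for\\ Tractable Bayesian Signal Processing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision maker is given a circuit that generates signals and must act on one of its outputs. \citet{Liu2026} proved that this task is hard under several complexity assumptions, and conjectured that deterministic ex ante approximation is tractable when the signal support is polynomially bounded. We prove that the conjecture is equivalent to $\cc{prP}=\cc{prBPP}$. The equivalence holds in every nontrivial decision environment, already with two signals, and for every factor below one that cannot be guaranteed by ignoring the signal. We also replace the conditional hardness theorems by unconditional equivalences. In particular, nontrivial probably approximately correct selection is tractable for all samplers if and only if auxiliary-input one-way functions do not exist. It is tractable for some superpolynomial support bound if and only if exponentially hard ones do not exist. At every support size, any fixed improvement over ignoring the signal can be amplified to near optimality, at a polynomial cost in the support bound.

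\medskip
\noindent\textbf{Keywords:} Bayesian decision theory, bounded rationality, derandomization, one-way functions
\end{abstract}

\section{Introduction}

A decision maker who can simulate an experiment may still be unable to evaluate its likelihoods. \citet{Liu2026} studies this gap in a model where the states, actions, prior and utility are fixed, and the input is a sampling circuit together with one realized signal. If no action is dominant, exact Bayesian choice is intractable unless $\cc P=\cc{PP}$. Beating the best signal-independent guarantee after every signal is intractable unless $\cc P=\cc{NP}$. Beating it ex ante is intractable unless $\cc{BPP}=\cc{SZK}$, even for probably approximately correct (PAC) selectors. On the positive side, a Monte Carlo selector meets the PAC criterion when the number of signals is polynomial.

These results leave three questions. Are the assumptions necessary? What happens between polynomial and exponential support? And can the Monte Carlo selector be replaced by a deterministic one? The last is the open problem posed by \citet{Liu2026}, who conjectures a positive answer but has no algorithm or hardness result for it, even with a constant number of signals.

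We address these questions by identifying the complexity statement to which each form of tractability is equivalent. Table~\ref{tab:main} summarizes the answer. None of our theorems rests on an unproved assumption.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{lllll}
\hline
Guarantee & Support & $\gamma$ & $\gamma<c<1$ & $c=1$\\
\hline
Signalwise, deterministic & any & $\gsig$ & $\cc P=\cc{NP}$ & $\cc P=\cc{PP}$\\
Signalwise, randomized & any & $\gmix$ & $\cc{RP}=\cc{NP}$ & $\cc P=\cc{PP}$\\
Ex ante, deterministic & at most polynomial & $\gamma_K$ & $\cc{prP}=\cc{prBPP}$ & $\cc P=\cc{PP}$\\
Ex ante, deterministic & unrestricted & $\gea$ & $\cc{prP}=\cc{prBPP}$ and no AIOWF & $\cc P=\cc{PP}$\\
PAC & at most polynomial & $\gamma_K$ & always & $\cc{BPP}=\cc{PP}$ $^\dagger$\\
PAC & unrestricted & $\gea$ & no AIOWF & $\cc{BPP}=\cc{PP}$\\
\hline
\end{tabular}
\caption{Necessary and sufficient conditions for a polynomial-time selector with factor $c$ when no action is dominant. Every $c\le\gamma$ is attainable unconditionally. AIOWF stands for auxiliary-input one-way function. $^\dagger$With a constant bound of $K$ signals, this entry requires confidence above $2^{1-K}$.}
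\label{tab:main}
\end{table}

Our first main result (Theorem~\ref{thm:bounded}) shows that the bounded-support conjecture is equivalent to $\cc{prP}=\cc{prBPP}$, the statement that randomness can be removed from all bounded-error algorithms for promise problems. The conjecture is thus true under the standard circuit lower bound assumption, while any unconditional proof of it would establish $\cc{NEXP}\not\subseteq\cc{P/poly}$. The theorem also gives the exact approximation threshold for each number of signals. The substance lies in the necessity direction, where a selector that barely exceeds the threshold in one fixed environment must derandomize every algorithm.

Our second main result concerns larger supports. Theorem~\ref{thm:amplify} converts a PAC selector that slightly beats the no-information benchmark in one environment into nearly optimal selectors in all environments. Theorem~\ref{thm:invert} ties selection at a given support size to the inversion of circuits with a corresponding number of input bits. For unrestricted samplers, this replaces $\cc{BPP}\ne\cc{SZK}$ by the weakest possible assumption. It also shows that, if exponentially hard one-way functions exist, hardness begins as soon as the support is superpolynomial.

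Theorems~\ref{thm:exact} and~\ref{thm:signalwise} complete the table. In particular, exact choice remains $\cc{PP}$-hard for a randomized selector that need only be right with an arbitrarily small fixed probability.

\paragraph{Related Literature.}
The model is due to \citet{Liu2026}, who also surveys the work on computational limits to choice and inference, such as \citet{DagumLuby1993} and \citet{Camara2022}. In Table~\ref{tab:main}, that paper proves the necessity of $\cc P=\cc{PP}$ and of $\cc P=\cc{NP}$, sketches the necessity of $\cc{RP}=\cc{NP}$, and proves the entry marked ``always.'' The converses for these three conditions are direct applications of exact and approximate counting \citep{Stockmeyer1985}.

Our reductions for small supports prune a search tree to constant width. \citet{Liu2026} uses this method for satisfiability, as did earlier work on membership-comparable sets \citep{Ogihara1995,BKS1995}. We apply it with a real-valued potential and combine it with a theorem of \citet{BF1999}. The passage from a short list of candidate counts to the exact count is due to \citet{CH1989}. Our deterministic selector uses the search-to-decision argument of \citet{Goldreich2011}.

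The connection between inference and one-way functions is classical. Without one-way functions one can sample random preimages \citep{IL1989}. With them there are samplable distributions that are statistically far apart but computationally indistinguishable \citep{Goldreich1990,HILL1999}. Recent work develops this connection for learning \citep{HN2023}, including white-box learning, where the learner sees the sampler's code; see \citet{LMP2025} and \citet[Section 4.5]{GNO2026}. Our equivalence for unrestricted samplers is an adaptation of this line of work. What we add is the sharp threshold in every environment together with control of the support size. The amplification follows the pseudoentropy method of \citet{VZ2012}, in a boosting form close to \citet{TTV2009} and \citet{HV2025}. For the use of exponential hardness to shorten such constructions, see \citet{Holenstein2006} and \citet{HHR2006}.

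\section{Model}

An environment consists of finite sets $\Theta$ and $A$, a rational full-support prior $\mu_0$, and a utility $u:A\times\Theta\to\mathbb Q_{>0}$. Write $M_\theta=\max_a u(a,\theta)$ and $\umax=\max_\theta M_\theta$. The environment and the parameters $c\in(0,1]$ and $\delta\in(0,1)$ are fixed, and constants may depend on them. A dominant action meets every guarantee below, so \emph{we assume throughout that no action is optimal in every state.}

A sampler $q$ is a Boolean circuit that maps a state and a uniform seed to a signal, with likelihoods $q(s\mid\theta)$. Its description $\langle q\rangle$ has length $n\ge2$ and lists all input and output wires, so seeds and signals have at most $n$ bits. A signal is \emph{supported} if it has positive probability in some state, and $K_q$ is the number of supported signals.

A selector $\alpha$ maps $(\langle q\rangle,s)$ to an action. A randomized selector also reads a tape $R$ of fair bits, and $\alpha_R$ is the rule obtained by fixing the tape. A selector of either kind is \emph{tractable} if it returns an action in polynomial time on every input and tape. Put
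\begin{gather*}
W_a(q,s)=\sum_\theta\mu_0(\theta)q(s\mid\theta)u(a,\theta),\\
\VAL_\alpha(q)=\sum_sW_{\alpha(\langle q\rangle,s)}(q,s),\qquad
\OPT(q)=\sum_s\max_aW_a(q,s).
\end{gather*}

A \emph{support bound} is a nondecreasing function $K$ with values in $\{2,3,\dots,\infty\}$. Let $K^*=\sup_nK(n)$, and let $\Q(K)$ be the class of samplers with $K_q\le K(n)$. Descriptions can always be lengthened by adding unused gates; we call this \emph{padding}.

\begin{definition}
The following guarantees are required for every $q\in\Q(K)$.
\begin{enumerate}
\item A \emph{signalwise $c$-selector} satisfies $\E_R W_{\alpha_R(\langle q\rangle,s)}(q,s)\ge c\max_aW_a(q,s)$ at every supported $s$. It is an \emph{exact Bayes selector} if it is deterministic and $c=1$.
\item An \emph{ex ante $c$-selector} is deterministic and satisfies $\VAL_\alpha(q)\ge c\OPT(q)$.
\item A \emph{$(c,\delta)$-PAC selector} satisfies $\Pr_R[\VAL_{\alpha_R}(q)\ge c\OPT(q)]\ge1-\delta$.
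\end{enumerate}
\end{definition}

Complete proofs are in Appendix~\ref{app:proofs}. Appendix~\ref{app:prelim} states the standard facts (F1)--(F4) that they use.

\section{Exact Bayesian Selectors}

\begin{theorem}\label{thm:exact}
Let $K$ be any support bound.
\begin{enumerate}
\item[(i)] A tractable exact Bayes selector on $\Q(K)$ exists if and only if $\cc P=\cc{PP}$. The same holds for ex ante $1$-selectors and for randomized signalwise $1$-selectors.
\item[(ii)] Suppose $1-\delta>2^{1-K^*}$, which is automatic when $K^*=\infty$. A tractable $(1,\delta)$-PAC selector on $\Q(K)$ exists if and only if $\cc{BPP}=\cc{PP}$.
\item[(iii)] Suppose $1-\delta<2^{1-K^*}$, there are two actions, and the prior-optimal action is unique. Then a tractable $(1,\delta)$-PAC selector on $\Q(K)$ exists.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof Overview]
The main point is necessity in (ii). With $m+1$ signals we can pose $m$ majority questions at once. A selector that answers all of them with probability above $2^{-m}$ lets us exclude one of the $2^m$ answer vectors, namely the one it returns least often. We arrange that the vector names the interval containing an unknown count. Repeated exclusion gives a constant-size list of candidate counts, and self-reduction identifies the true one.
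\end{proof}

Part (iii) shows that the confidence level in (ii) cannot be lowered uniformly over environments. In its setting the decision maker can find one signal at which the prior-optimal action is right, and toss a coin at each of the others. Any fixed improvement on this success probability is as hard as exact counting.

\section{Approximate Selectors}

\subsection{Signalwise approximation}

The pure and mixed benchmarks of \citet{Liu2026} are
\[
\gsig=\max_{a\in A}\min_\theta\frac{u(a,\theta)}{M_\theta},\qquad
\gmix=\max_{\lambda\in\Delta(A)}\min_\theta\frac{\sum_a\lambda(a)u(a,\theta)}{M_\theta}.
\]
Both are below one because no action is dominant.

\begin{theorem}\label{thm:signalwise}
Let $K$ be any support bound and let $c<1$.
\begin{enumerate}
\item[(i)] A tractable deterministic signalwise $c$-selector on $\Q(K)$ exists if and only if $c\le\gsig$ or $\cc P=\cc{NP}$.
\item[(ii)] A tractable randomized signalwise $c$-selector on $\Q(K)$ exists if and only if $c\le\gmix$ or $\cc{RP}=\cc{NP}$.
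\end{enumerate}
\end{theorem}

\begin{proof}[Proof Overview]
Above the thresholds, necessity is Liu's argument and sufficiency follows from approximate counting. The endpoint $c=\gmix$ was previously known only when fair coins implement an optimal lottery exactly. In general, simulation reproduces the observed signal with at least an exponentially small probability. The resulting gain pays for a still smaller rounding error in the lottery.
\end{proof}

\subsection{Ex ante approximation}

With few signals the decision maker can use only a few actions, so full information may be too generous a benchmark. Define
\[
V_m=\max_{A'\subseteq A,\ 1\le|A'|\le m}\ \sum_\theta\mu_0(\theta)\max_{a\in A'}u(a,\theta).
\]
Then $\VNI=V_1$ is the no-information value, $\VFI=V_{|\Theta|}=V_\infty$ is the full-information value, and $\VNI\le\OPT(q)\le V_{K_q}$. Put
\[
\gamma_K=\VNI/V_{K^*},\qquad \gea=\VNI/\VFI.
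\]
A prior-optimal action is beaten in some state, so $\gamma_K<1$. Also $\gamma_K=\gea$ whenever $K^*\ge|\Theta|$.

\begin{theorem}\label{thm:bounded}
Let $K$ be a constant or polynomially bounded support bound and let $c<1$. A tractable ex ante $c$-selector on $\Q(K)$ exists if and only if
\[
c\le\gamma_K\qquad\text{or}\qquad\cc{prP}=\cc{prBPP}.
\]
The ``only if'' direction holds for every support bound.
\end{theorem}

\begin{proof}[Proof Overview]
If $\cc{prP}=\cc{prBPP}$, a good tape for the Monte Carlo selector can be found one bit at a time. For the converse, take an optimal partition of the states into $m$ cells. Report the cell's label, shifted cyclically by the output of a randomized circuit $J$. Averaged over all shifts, any policy earns at most $\VNI$, so we can find a shift under which the selector's policy earns at most $\VNI$. That shift cannot be the almost certain output of $J$.

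Now let $J$ guess which of $m$ partial assignments to a given circuit has the largest acceptance probability. If there is a clear winner, the excluded index is not the winner. If there is none, excluding any index costs little. We can therefore search the tree of assignments deterministically and find an accepting input whenever half of all inputs accept. This implies $\cc{prP}=\cc{prBPP}$.
\end{proof}

Combining the theorem with (F3) gives the status of the conjecture.

\begin{corollary}
Let $K$ be polynomially bounded and let $\gamma_K<c<1$. A tractable ex ante $c$-selector on $\Q(K)$ exists if some problem decidable in time $2^{O(n)}$ requires circuits of size $2^{\Omega(n)}$. Its existence implies $\cc{NEXP}\not\subseteq\cc{P/poly}$, and its nonexistence implies $\cc P\ne\cc{NP}$.
\end{corollary}

\section{Probably Approximately Correct Selectors}

\subsection{From weak to nearly optimal selection}

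The next theorem shows that, up to a polynomial change in the support bound, all nontrivial PAC guarantees with $c<1$ are equally difficult.

\begin{theorem}\label{thm:amplify}
Fix an environment with parameters $c>\gea$ and $\delta\in(0,1)$. Fix a second environment, possibly the same one, with parameters $c'<1$ and $\delta'\in(0,1)$. There is an integer $C$ such that, for every support bound $K$, a tractable $(c,\delta)$-PAC selector on $\Q(K^C)$ in the first environment yields a tractable $(c',\delta')$-PAC selector on $\Q(K)$ in the second.
\end{theorem}

\begin{proof}[Proof Overview]
The first selector distinguishes any two samplable distributions that are nearly disjoint. We use it to improve a trial posterior repeatedly. An inaccurate trial posterior either fails a calibration test or has more entropy than the true posterior. In the second case, hashing independent copies turns the entropy gap into two nearly disjoint distributions, and the distinguisher supplies a direction of improvement. A constant number of copies suffices for constant accuracy.
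\end{proof}

\subsection{Support size and one-way functions}

A \emph{scale} is a nondecreasing, polynomially bounded function $\omega:\mathbb N\to\{2,3,\dots\}$ such that $\omega(n)$ is computable in time polynomial in $n$. The support bound $n^{\omega(n)}$ is superpolynomial exactly when $\omega$ is unbounded. Logarithms are to base two.

\begin{definition}
An algorithm \emph{inverts} a circuit $f$ if, given $\langle f\rangle$ and $f(x)$ for uniform $x$, it finds a preimage of $f(x)$ with probability at least $1/2$. The statement $\Inv(\omega)$ says that one randomized polynomial-time algorithm inverts every circuit of length $n$ with at most $\omega(n)\log n$ input bits.

\emph{Auxiliary-input one-way functions} (AIOWFs) exist if no randomized polynomial-time algorithm inverts every circuit. \emph{Exponentially hard} AIOWFs exist if there is no unbounded scale $\omega$ for which a randomized algorithm inverts every circuit with $k$ inputs and length $n$ in time $2^{O(k/\omega(k))}n^{O(1)}$.
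\end{definition}

The notion goes back to \citet{OW1993}. The circuit serves as the auxiliary input, and the hard circuits may depend on the algorithm. Ordinary one-way functions give AIOWFs, and those that need time $2^{\Omega(k)}$ to invert give exponentially hard ones.

\begin{theorem}\label{thm:invert}
Fix $c\in(\gea,1)$ and $\delta\in(0,1)$. There is an integer $C$ such that the following hold for every scale $\omega$.
\begin{enumerate}
\item[(i)] If $\Inv(\omega^C)$ holds, there is a tractable $(c,\delta)$-PAC selector on $\Q(n^{\omega})$.
\item[(ii)] If there is a tractable $(c,\delta)$-PAC selector on $\Q(n^{\omega^C})$, then $\Inv(\omega)$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof Overview]
For (i), pairwise independence shortens the seed to about $\omega(n)\log n$ bits while nearly preserving the experiment. We then estimate likelihoods by inverting the shortened sampler together with a hash of its seed. For (ii), we reveal $f(x)$ and a hash of $x$, and learn the posterior of a random parity of $x$. At one hash length, the hash determines $x$ and yet a usable hash value can be guessed in polynomially many attempts. In both directions the hash length moves in steps of $\log n$, so only $O(\omega(n))$ lengths are needed.
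\end{proof}

\begin{corollary}\label{cor:owf}
Fix $c\in(\gea,1)$ and $\delta\in(0,1)$.
\begin{enumerate}
\item[(i)] A tractable $(c,\delta)$-PAC selector for all samplers exists if and only if AIOWFs do not exist.
\item[(ii)] A tractable $(c,\delta)$-PAC selector on $\Q(n^\omega)$ exists for some unbounded scale $\omega$ if and only if exponentially hard AIOWFs do not exist.
\item[(iii)] Both equivalences hold for ex ante $c$-selectors once ``and $\cc{prP}=\cc{prBPP}$'' is added to the condition.
\end{enumerate}
\end{corollary}

Thus, if exponentially hard one-way functions exist, even $n^{\log\log n}$ signals prevent every efficient selector from guaranteeing a fixed improvement on $\gea$. Access to the code of the sampler then does not extend the polynomial range covered by the Monte Carlo selector.

\section{Discussions}

\paragraph{The assumption behind ex ante hardness.}
The assumption $\cc{BPP}\ne\cc{SZK}$ implies that AIOWFs exist \citep{Ostrovsky1991}. Hence Corollary~\ref{cor:owf} recovers the hardness in Theorems~3 and~4 of \citet{Liu2026}, and it also gives this hardness from any one-way function. One-way functions are not known to imply $\cc{BPP}\ne\cc{SZK}$, and there are black-box barriers to such an implication \citep{BDV2017}. Deriving PAC hardness for some $c<1$ from $\cc{NP}\not\subseteq\cc{BPP}$ would amount to basing AIOWFs on that assumption, a problem studied by \citet{ABX2008} and \citet{Nanashima2021}.

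\paragraph{Limits of the classification.}
We do not classify exact PAC selection in general environments when the support is constant and the confidence is at most $2^{1-K^*}$. We also do not know whether $\omega^C$ can be replaced by $C\omega$ in Theorem~\ref{thm:invert}. This loss does not affect Corollary~\ref{cor:owf}, and it does not occur in Theorem~\ref{thm:amplify}.

\section{Conclusions}

The decision environment determines the threshold up to which a guarantee is easy to meet. Beyond that threshold, the conditions in Table~\ref{tab:main} are the same in every environment. Exact choice is equivalent to counting, and approximate choice after every signal is equivalent to satisfiability. Ex ante approximation over all samplers is equivalent to inversion, and requiring it to be deterministic adds exactly the problem of general derandomization. With polynomially many signals, derandomization is the only obstacle left.

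\appendix
\section{Omitted Proofs}\label{app:proofs}

By Hoeffding's inequality, the mean of a bounded, efficiently samplable variable can be estimated in polynomial time to inverse-polynomial accuracy, with exponentially small failure probability. When an algorithm makes polynomially many such estimates, we take a union bound without further comment.

\subsection{Exact and signalwise selection}

\begin{lemma}[Pruning]\label{lem:prune}
Fix $m\ge2$. Let $v$ be a real function on binary strings of length at most $r$, with $\max\{v(\sigma0),v(\sigma1)\}\ge v(\sigma)$ whenever $|\sigma|<r$. Suppose that a procedure, given $m$ distinct strings of equal length, deletes one so that the maximum of $v$ over them falls by at most $\eta$. Then at most $mr$ calls produce a list of fewer than $m$ strings of length $r$, one of which has value at least $v(\emptyset)-mr\eta$.
\end{lemma}

\begin{proof}
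Start from the empty string. At each level, replace every string in the list by its two children, which does not lower the maximum. While the list has at least $m$ members, apply the procedure to $m$ of them. Each level uses fewer than $m$ calls, and each call lowers the maximum over the list by at most $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]\mbox{}
\step{Step 1: Part (i) and sufficiency in (ii).}
If $\cc P=\cc{PP}$, then (F1) computes each $q(s\mid\theta)$, and hence an optimal action. Conversely, \citet[Corollary 1]{Liu2026} shows that a tractable exact selector for two-signal samplers implies $\cc P=\cc{PP}$. (This is also the deterministic case $m=1$ of Steps 2--4.) An ex ante $1$-selector is optimal at every supported signal, so it is exact. A randomized signalwise $1$-selector is optimal on every tape, so fixing the all-zero tape makes it exact.

If $\cc{BPP}=\cc{PP}$, each likelihood can be computed with error probability at most $\delta2^{-n}/|\Theta|$. By a union bound, with probability at least $1-\delta$ one tape is correct for all states and signals.

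\step{Step 2: Find a decision boundary.}
This step is a version of Liu's construction. For $w\in[0,1]^\Theta$, let $F(w)=\max_a\sum_\theta\mu_0(\theta)w_\theta u(a,\theta)$. If $F$ were affine, an action optimal at an interior point would be optimal on the whole cube, and hence dominant. So $F$ has a kink on some segment with rational endpoints in the open cube, and the kink is at a rational point. Take a short rational subsegment $[e^-,e^+]$ centered there whose closure contains no other kink. Actions optimal on the two sides have different slopes along the segment. Hence any action optimal at $(1-z)e^-+ze^+$, for $z\in[0,1]\setminus\{1/2\}$, determines whether $z>1/2$. Multiplying $e^-$ and $e^+$ by a common positive rational preserves this property, so we may take their coordinates to be dyadic numbers in $(0,1]$.

\step{Step 3: Exclude one vector of majority values.}
Let $\alpha$ be a selector as in (ii), and fix an integer $m$ with $1\le m\le K^*-1$ and $2^{-m}<1-\delta$. Take circuits $B_1,\dots,B_m$ with acceptance probabilities $z_j\ne1/2$. In state $\theta$, our sampler draws $j$ uniformly from $\{1,\dots,2^m\}$. If $j\le m$, it runs $B_j$ on a random input. It then outputs $j$ with probability $e^+_\theta$ after acceptance and $e^-_\theta$ after rejection. In all other cases it outputs $0$. After padding, it lies in $\Q(K)$, and
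\[
q(j\mid\cdot)=2^{-m}\bigl((1-z_j)e^-+z_je^+\bigr).
\]
With probability at least $1-\delta$, the actions of $\alpha_R$ at the signals $1,\dots,m$ decode to the true vector $(\mathbf 1\{z_j>1/2\})_{j\le m}$. Repeat with independent tapes, and take a least frequent vector in $\{0,1\}^m$. Its frequency is at most $2^{-m}$, so it differs from the true vector except with exponentially small probability.

\step{Step 4: Obtain a short list of counts.}
Suppose a circuit with $r$ inputs accepts $N$ of them, and write $N$ with $r+1$ bits. Take $2^m$ distinct prefixes of equal length, numbered $0,\dots,2^m-1$ in increasing order. Let $\tau_a$ be the least $(r+1)$-bit integer that begins with prefix $a$, and put $\iota=|\{a\ge1:N\ge\tau_a\}|$. If $N$ begins with one of the prefixes, that prefix has number $\iota$.

For $a\ge1$, build a circuit $C_a$ with $r+3$ inputs that accepts $2N$ inputs in one half of its domain and $2^{r+2}+1-2\tau_a$ in the other. Its acceptance probability differs from $1/2$, and exceeds $1/2$ exactly when $N\ge\tau_a$. Let $B_j$ be the exclusive or, on independent inputs, of those $C_a$ for which $a$ and $a-1$ differ in bit $j$. The quantity $1-2\Pr[\text{accept}]$ is multiplicative under this operation. By telescoping, the majority value of $B_j$ is therefore bit $j$ of $\iota$. So Step 3 deletes a prefix whose number is not $\iota$.

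Apply Lemma~\ref{lem:prune} with list parameter $2^m$, with $\eta=0$, and with $v(\sigma)$ the indicator that $N$ begins with $\sigma$. We get fewer than $2^m$ candidates, one of which is $N$.

\step{Step 5: Identify the count.}
We follow \citet{CH1989}. Several counts $N_i\le2^r$ can be packed into the count $\sum_i2^{(r+1)i}N_i$ of a single circuit. Hence Step 4 also lists fewer than $2^m$ candidates for a vector of counts.

Given a circuit, let $N(\sigma)$ be the number of accepted inputs that extend $\sigma$. Set $\Sigma_0=\{\emptyset\}$. Given $\Sigma_j$, list candidates for the vector of counts at all children of its members. For each pair of distinct candidates choose a child at which they differ, and let $\Sigma_{j+1}$ be the set of chosen children. Then $|\Sigma_{j+1}|\le4^m$. The true counts on $\Sigma_{j+1}$ single out the true candidate, and so give the counts on $\Sigma_j$. The process ends at an empty set or at $\Sigma_r$, where the counts are found by evaluation. Working backward gives $N(\emptyset)$ in randomized polynomial time. By (F1), $\cc{BPP}=\cc{PP}$.

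\step{Step 6: Part (iii).}
Here $K^*$ is finite. Let $a^0$ beat the other action $a^1$ by $d>0$ under the prior. Some signal has $W_{a^0}-W_{a^1}\ge d/K^*$. With $N$ samples per state, each empirical signal distribution has expected $\ell_1$ error at most $\sqrt{K^*/N}$. So $a^0$ is optimal at the signal with the largest empirical difference, with probability tending to one as $N$ grows, uniformly in $q$. Play $a^0$ there. Elsewhere choose by $K^*$-wise independent fair bits indexed by signals, obtained from a random polynomial of degree less than $K^*$ over $\mathbb F_{2^n}$. These remaining choices are all optimal with probability at least $2^{1-K^*}$. A large constant $N$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signalwise}]\mbox{}
\step{Step 1: Attain the thresholds.}
We have $\max_aW_a(q,s)\le\sum_\theta\mu_0(\theta)q(s\mid\theta)M_\theta$. Hence an action attaining $\gsig$ guarantees the factor $\gsig$. Likewise a rational optimal lottery $\lambda^*$ would guarantee $\gmix$, but fair coins may not implement it.

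Fix a rational $c'\in(\gmix,1)$ and put $b=\lceil\log|\Theta|\rceil$. A trial draws $b$ bits and a seed. It succeeds if the bits name a state and the sampler outputs $s$ in that state. For supported $s$, success has probability at least $2^{-n-b}$. Conditional on success, the state has law $\nu(\theta)\propto q(s\mid\theta)$.

Run $N$ trials. If all succeed, maximize $\sum_\theta\mu_0(\theta)\hat\nu(\theta)u(a,\theta)$ for the empirical law $\hat\nu$. Measured under $\nu$, the expected loss is at most $2\umax\sqrt{|\Theta|/N}$, while the optimum is at least $(\min\mu_0)(\min u)$. For a large constant $N$, the conditional expected ratio is therefore at least $c'$. If some trial fails, play a dyadic lottery $\lambda\ge(1-\xi)\lambda^*$, where $\xi=2^{-N(n+b)}(c'-\gmix)$. This takes $O(n)$ coins. If $\pi\ge2^{-N(n+b)}$ is the probability that all trials succeed, the overall ratio is at least
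\[
\pi c'+(1-\pi)(1-\xi)\gmix\ \ge\ \gmix+\pi(c'-\gmix)-\xi\ \ge\ \gmix.
\]

\step{Step 2: Sufficiency above the thresholds.}
If $\cc P=\cc{NP}$, the polynomial hierarchy collapses to $\cc P$. Then (F2) estimates all likelihoods of $s$ within a factor $1\pm\xi$, for any fixed $\xi>0$. The action with the best estimated payoff has ratio at least $(1-\xi)/(1+\xi)$. If $\cc{RP}=\cc{NP}$, the randomized form of (F2) gives the same estimates with probability at least $1-\xi$. Choose $\xi$ so that $(1-\xi)^2/(1+\xi)\ge c$.

\step{Step 3: Necessity.}
We recall Liu's reduction. Given formulas $(\psi_\theta)_{\theta\in\Theta}$, let the sampler output $\psi_\theta(x)$ for uniform $x$. Estimate the selector's lottery $\lambda$ at the signal $1$ by some $\hat\lambda$, and delete the formula whose state minimizes $\sum_a\hat\lambda(a)u(a,\theta)/M_\theta$. This minimum is at most $\gmix<c$. For sufficiently small constant estimation error, the ratio of $\lambda$ in that state is also below $c$. The deleted formula is then not the only satisfiable one, since otherwise the signal $1$ would reveal its state and violate the guarantee.

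Apply Lemma~\ref{lem:prune} with $m=|\Theta|$, with $\eta=0$, and with $v(\sigma)$ the indicator that $\sigma$ extends to a satisfying assignment of a given formula. Checking the final list shows $\cc{RP}=\cc{NP}$. A deterministic selector needs no estimation, the minimum is at most $\gsig$, and the conclusion is $\cc P=\cc{NP}$.
\end{proof}

\subsection{Deterministic ex ante selection}

\begin{lemma}[Plug-in rule]\label{lem:plugin}
Suppose $\sum_s|\hat q(s\mid\theta)-q(s\mid\theta)|\le\zeta$ for every $\theta$. A policy that maximizes $\sum_\theta\mu_0(\theta)\hat q(s\mid\theta)u(a,\theta)$ at each $s$ has value at least $(1-2\zeta\umax/\VNI)\OPT(q)$.
\end{lemma}

\begin{proof}
Replacing $q$ by $\hat q$ changes the value of every policy by at most $\zeta\umax$, and $\OPT(q)\ge\VNI$.
\end{proof}

\begin{lemma}[Fixing the tape]\label{lem:derand}
Suppose $\cc{prP}=\cc{prBPP}$ and there is a tractable $(c',\delta')$-PAC selector $\alpha$ on $\Q(K)$. Then there is a tractable ex ante $c$-selector on $\Q(K)$ for every $c<c'(1-\delta')$.
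\end{lemma}

\begin{proof}
Let $\rho$ be a polynomial bound on the tape length for signals of $q$. For a tape prefix $\sigma$, let $v(\sigma)$ be the mean of $\VAL_{\alpha_R}(q)$ over tapes that extend $\sigma$. Then $v(\emptyset)\ge c'(1-\delta')\OPT(q)$. The number $v(\sigma)$ is a fixed linear combination of the probabilities that $\alpha$ chooses $a$ in state $\theta$. Each of these is the acceptance probability of a circuit that we can construct.

Fix a positive rational $d\le(c'(1-\delta')-c)\VNI$. By (F3), we can estimate $v(\sigma)$ deterministically within $d/(2\rho)$. Moving to the child with the larger estimate loses at most $d/\rho$. After $\rho$ moves we have a tape $R$ with $\VAL_{\alpha_R}(q)\ge c\OPT(q)$. This tape depends only on $\langle q\rangle$. The new selector computes it and runs $\alpha_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]\mbox{}
\step{Step 1: Sufficiency.}
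A prior-optimal action earns $\VNI\ge\gamma_K\OPT(q)$ on $\Q(K)$. For larger $c$, use the Monte Carlo selector of \citet{Liu2026}. With $N$ samples per state, the empirical likelihoods have expected $\ell_1$ error at most $\sqrt{K_q/N}$. By Markov's inequality and Lemma~\ref{lem:plugin}, polynomially many samples give a $(c',\delta')$-PAC selector for any fixed $c'<1$ and $\delta'>0$. Now apply Lemma~\ref{lem:derand}.

\step{Step 2: Exclude one output of a randomized circuit.}
Let $K$ be arbitrary, and let $\alpha$ be a tractable ex ante $c$-selector on $\Q(K)$ with $c>\gamma_K$. Put $m=\min\{K^*,|\Theta|\}\ge2$, so that $V_m=V_{K^*}$. Choose $\pi:\Theta\to\mathbb Z_m$ and actions $(b_j)_{j\in\mathbb Z_m}$ with $\sum_\theta\mu_0(\theta)u(b_{\pi(\theta)},\theta)=V_m$. Fix $\varepsilon>0$ such that
\begin{equation}\label{eq:gap}
c(1-\varepsilon)V_m-\varepsilon\umax>\VNI.
\end{equation}
For a circuit $J$ with outputs in $\mathbb Z_m$, define the sampler
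\[
q_J(\theta;x)=\pi(\theta)+J(x)\pmod m,
\]
padded so that it lies in $\Q(K)$. Compute $a_s=\alpha(\langle q_J\rangle,s)$ for all $s\in\mathbb Z_m$, whether supported or not, and put
\[
g_j=\sum_\theta\mu_0(\theta)\,u(a_{\pi(\theta)+j},\theta).
\]
For each $\theta$, the index $\pi(\theta)+j$ runs through $\mathbb Z_m$ as $j$ does. Therefore
\[
\frac1m\sum_jg_j=\frac1m\sum_s\sum_\theta\mu_0(\theta)u(a_s,\theta)\le\VNI.
\]
Let $\operatorname{ex}(J)$ be the first index $j$ with $g_j\le\VNI$. It is computable in deterministic polynomial time.

Suppose $\Pr[J=j]\ge1-\varepsilon$. The policy $s\mapsto b_{s-j}$ shows that $\OPT(q_J)\ge(1-\varepsilon)V_m$. Also $\VAL_\alpha(q_J)=\sum_{i}\Pr[J=i]\,g_i\le g_j+\varepsilon\umax$. The guarantee and \eqref{eq:gap} give $g_j>\VNI$. Hence
\begin{equation}\label{eq:exclude}
\Pr[J=j]\ge1-\varepsilon\quad\Longrightarrow\quad\operatorname{ex}(J)\ne j.
\end{equation}

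\step{Step 3: Find an accepting input.}
Let $B$ be a circuit with $r\ge1$ inputs. Let $v(\sigma)$ be its acceptance probability given the input prefix $\sigma$, and put $\eta=1/(4mr)$. Given prefixes $\sigma_0,\dots,\sigma_{m-1}$, construct a circuit $J$ that estimates each $v(\sigma_j)$ by sampling and outputs the index of the largest estimate. With $O(\eta^{-2})$ samples, all estimates are within $\eta/2$ with probability at least $1-\varepsilon$. Writing down $J$ takes deterministic polynomial time. Delete $\sigma_{\operatorname{ex}(J)}$.

If one value $v(\sigma_j)$ exceeds all the others by more than $\eta$, then $\Pr[J=j]\ge1-\varepsilon$, and $\sigma_j$ survives by \eqref{eq:exclude}. Otherwise the two largest values are within $\eta$ of each other, and any deletion lowers the maximum by at most $\eta$. So Lemma~\ref{lem:prune} applies.

If $v(\emptyset)\ge1/2$, the final list contains a complete input with $v\ge1/4$, which must be an accepting input. We can thus distinguish circuits that accept at least half their inputs from circuits that accept none. By (F3), $\cc{prP}=\cc{prBPP}$.
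\end{proof}

\subsection{Amplification}

In the next two lemmas, $\alpha$ is a tractable $(c,\delta)$-PAC selector on $\Q(K')$ with $c>\gea$. The constants $\varepsilon_0$, $\beta$ and $C_1$ depend only on the environment and $c$.

\begin{lemma}[Distinguishing]\label{lem:dist}
There are constants $\varepsilon_0,\beta\in(0,1)$ with the following property. From $1^n$ and circuits sampling $P_0$ and $P_1$, we can construct in polynomial time a randomized Boolean test $\mathcal D_R$ for each tape $R$. Suppose that $d_{\mathrm{TV}}(P_0,P_1)\ge1-\varepsilon_0$, and that both distributions are supported on a common set of size at most $K'(n)^{1/|\Theta|}$. Then, with probability at least $1-\delta$ over $R$,
\[
\E\,\mathcal D_R(P_1)-\E\,\mathcal D_R(P_0)\ge\beta.
\]
\end{lemma}

\begin{proof}
Choose the constants so that $c(1-|\Theta|\varepsilon_0)\VFI-\VNI\ge2\beta\umax$. Let $q$ output independent coordinates indexed by $\Theta$. The coordinate of the true state is drawn from $P_1$, and the others from $P_0$. Padded to length at least $n$, this sampler lies in $\Q(K')$. There is a set $E$ with $P_1(E)\ge1-\varepsilon_0$ and $P_0(E)\le\varepsilon_0$. With probability at least $1-|\Theta|\varepsilon_0$, the true state indexes the only coordinate in $E$. Hence $\OPT(q)\ge(1-|\Theta|\varepsilon_0)\VFI$.

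On input $y$, the test draws $\theta\sim\mu_0$. It forms a signal $S$ with $y$ in coordinate $\theta$ and draws from $P_0$ elsewhere, and accepts with probability $u(\alpha_R(\langle q\rangle,S),\theta)/\umax$. Under $P_1$ it accepts with probability $\VAL_{\alpha_R}(q)/\umax$. Under $P_0$ the signal is independent of $\theta$, so it accepts with probability at most $\VNI/\umax$. The gap is at least $2\beta$ whenever $R$ meets the PAC guarantee. Rounding the finitely many fixed probabilities to dyadic numbers leaves a gap of at least $\beta$.
\end{proof}

\begin{lemma}[Learning a posterior]\label{lem:learn}
There are a constant $C_1$ and a randomized algorithm with the following property. The input is a rational $\varepsilon\in(0,1/2]$ and a circuit of length $n$ that samples a pair $(Y,B)$ with $B\in\{0,1\}$. Suppose $Y$ takes at most $K_0$ values, where $K_0\ge2$ and $K_0^{C_1\varepsilon^{-8}}\le K'(n)$. In time polynomial in $n/\varepsilon$, and with probability at least $1-\varepsilon$, the algorithm outputs a circuit $\hat p$ with
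\[
\E\bigl|\hat p(Y)-\Pr[B=1\mid Y]\bigr|\le\varepsilon.
\]
\end{lemma}

\begin{proof}
Flip $B$ independently with probability $1/4$, and from now on let $B$ denote the resulting bit. Then $p(Y)=\Pr[B=1\mid Y]$ lies in $[1/4,3/4]$. Put $\eta=\varepsilon^2/4$. It suffices to find $g$ with $\E(p(Y)-g(Y))^2\le\eta$ and return $\hat p=2g-1/2$.

Choose $m=O(\eta^{-2})$ so that
\begin{equation}\label{eq:m}
e^{-m\eta^2/32}+2^{-m\eta/8}\le\min\{\varepsilon_0,\beta/2\}.
\end{equation}
Let $\kappa$ be the largest power of two that is at most $\min\{\beta/(4m),\eta/4\}$. We maintain a circuit $g$ whose values are multiples of $\kappa^2/2$ in $[1/4,3/4]$, starting from $g=1/2$. For a function $T$ with values in $[-1,1]$, put
\[
\corr(T)=\E[T(Y)(B-g(Y))]=\E[T(Y)(p(Y)-g(Y))].
\]
The first expression can be estimated by sampling. Steps 1--3 show how to find $T$ with $\corr(T)\ge\kappa$ whenever $\E(p-g)^2>\eta$.

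\step{Step 1: Obtain a calibration failure or an entropy gap.}
Let $H$ be the binary entropy function and put $h=\E H(p(Y))$. Since $H''\le-4$,
\[
H(p)\le H(g)+H'(g)(p-g)-2(p-g)^2.
\]
Let $T_0$ be $H'(g)/2$, rounded to a multiple of $\kappa$ with error at most $\kappa$. Its values lie in $[-1,1]$. If $\E[H'(g)(p-g)]\ge\eta$, then $\corr(T_0)\ge\eta/2-\kappa\ge\kappa$. Otherwise, taking expectations above gives
\begin{equation}\label{eq:entropy}
\E H(g(Y))\ge h+\eta.
\end{equation}
We assume \eqref{eq:entropy} in Steps 2 and 3.

\step{Step 2: Turn the gap into nearly disjoint distributions.}
Let $(\mathbf Y,\mathbf B)$ consist of $m$ independent copies of $(Y,B)$. Given $\mathbf Y$, draw simulated bits $B'_j$ independently with means $g(Y_j)$. For $1\le\ell\le m$, let $G$ be a uniform $\ell\times m$ matrix over $\mathbb F_2$, and let $U_\ell$ be uniform on $\{0,1\}^\ell$. Consider the distributions
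\[
P_1=(\mathbf Y,G,G\mathbf B),\qquad P_0=(\mathbf Y,G,U_\ell),\qquad P'=(\mathbf Y,G,G\mathbf B').
\]
They are supported on a common set of size at most $K_0^m2^{m^2+m}\le K_0^{3m^2}$. As $m^2=O(\varepsilon^{-8})$, a suitable $C_1$ gives the support condition of Lemma~\ref{lem:dist}.

Take $\ell=\lceil m(h+\eta/2)\rceil$, which is at most $m$ by \eqref{eq:entropy}. The variables $-\log\Pr(B_j\mid Y_j)$ are independent, lie in $[0,2]$, and have mean $h$. Except with probability $e^{-m\eta^2/32}$, the string $\mathbf B$ therefore has conditional probability at least $2^{-m(h+\eta/4)}$ given $\mathbf Y$. There are at most $2^{m(h+\eta/4)}$ such strings, so $U_\ell$ is the image of one of them with probability at most $2^{-m\eta/4}$. By \eqref{eq:m}, $d_{\mathrm{TV}}(P_0,P_1)\ge1-\varepsilon_0$.

In the same way, \eqref{eq:entropy} shows that, except with probability $e^{-m\eta^2/32}$,
\[
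-\log\Pr(\mathbf B'\mid\mathbf Y)\ge m(h+3\eta/4)\ge\ell+m\eta/4-1.
\]
By (F4) and \eqref{eq:m}, $d_{\mathrm{TV}}(P_0,P')\le\beta/2$. So, with probability at least $1-\delta$, the test that Lemma~\ref{lem:dist} builds from $P_0$ and $P_1$ satisfies
\begin{equation}\label{eq:hybrid}
\E\,\mathcal D_R(P_1)-\E\,\mathcal D_R(P')\ge\beta/2.
\end{equation}

\step{Step 3: Extract a test on one coordinate.}
Generate a random candidate $T$ as follows. Draw $\ell$ and $j$ uniformly from $\{1,\dots,m\}$. Draw and fix $R$, the matrix $G$, the coins of $\mathcal D_R$, real pairs $(Y_i,B_i)$ for $i<j$, and simulated pairs $(Y_i,B'_i)$ for $i>j$. Let $T(y)$ be the output of the test when pair $j$ is $(y,1)$, minus its output when pair $j$ is $(y,0)$.

Condition on the value of $\ell$ from Step 2 and on a tape satisfying \eqref{eq:hybrid}. For fixed $j$, the mean of $\corr(T)$ is the change in acceptance probability when pair $j$ switches from simulated to real. These changes sum to the left side of \eqref{eq:hybrid}. Averaged over $j$, the mean is thus at least $\beta/(2m)\ge2\kappa$. Since $\corr(T)\le1$, we have $\corr(T)\ge\kappa$ with conditional probability at least $\kappa$. The unconditional probability is at least $(1-\delta)\kappa/m$.

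\step{Step 4: Iterate.}
In each round, generate $T_0$ and polynomially many random candidates, and estimate their correlations within $\kappa/4$. If no estimate reaches $3\kappa/4$, stop. By Steps 1--3, we then have $\E(p-g)^2\le\eta$, except with exponentially small probability. Otherwise we have found $T$ with $\corr(T)\ge\kappa/2$. Replace $g$ by $g+\kappa T/2$, truncated to $[1/4,3/4]$. Truncation cannot increase the distance to $p$, so $\E(p-g)^2$ falls by at least $\kappa\corr(T)-\kappa^2/4\ge\kappa^2/4$. We may therefore cut the process off after $\kappa^{-2}$ rounds.

The random candidates contain fixed samples and do not call $g$, while $T_0$ reuses the output of $g$. Each round thus adds only a fixed polynomial number of gates. Polynomially many samples and candidates make the total failure probability at most $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amplify}]
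Let $q\in\Q(K)$ be a sampler for the second environment, and fix a full-support dyadic distribution $\nu$ on its states. Draw $\vartheta\sim\nu$ and $Y\sim q(\cdot\mid\vartheta)$, and let $Z(s)=\Pr[Y=s]$. For each state $\theta$, apply Lemma~\ref{lem:learn} to $(Y,\mathbf 1\{\vartheta=\theta\})$ with a small constant $\varepsilon$, padding the circuit to length at least $n$. The support condition holds for $K'=K^C$ with $C=\lceil C_1\varepsilon^{-8}\rceil$. Call the output $\hat p_\theta$.

If all runs succeed, then $\hat q(s\mid\theta)=Z(s)\hat p_\theta(s)/\nu(\theta)$ has $\ell_1$ error at most $\varepsilon/\nu(\theta)$. The plug-in action can be computed without knowing the common factor $Z(s)$. The learning stage does not depend on the observed signal, so a fixed tape gives the same $\hat p_\theta$ at every signal. For small enough $\varepsilon$, Lemma~\ref{lem:plugin} and a union bound over states give the $(c',\delta')$ guarantee.
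\end{proof}

\subsection{Selection and inversion}

Write $t=\omega(n)$ and $\Delta=\lceil\log n\rceil$, where $n$ is the length of the given circuit. We pad every constructed circuit to length at least $n$. Since $t\ge2$, constant factors can be absorbed into a power of $t$.

\begin{proof}[Proof of Theorem~\ref{thm:invert}(i)]
Let $q\in\Q(n^\omega)$, so that $K_q\le2^{t\Delta}$. Fix a small constant $\varepsilon>0$ and a state $\theta$. We estimate $q(\cdot\mid\theta)$ by a form of the hashing method of \citet{IL1989}. All random choices are made before the signal is read.

\step{Step 1: Shorten the seed.}
Put $k=t\Delta+\lceil2\log(1/\varepsilon)\rceil$. Let $\Lambda$ be a uniform affine map over $\mathbb F_2$ from $\{0,1\}^k$ to the seed space. Set $f(x)=q(\theta;\Lambda x)$ and $N(s)=|f^{-1}(s)|$. The seeds $\Lambda x$ are uniform and pairwise independent. So $2^{-k}N(s)$ has mean $q(s\mid\theta)$ and variance at most $2^{-k}q(s\mid\theta)$. By Cauchy--Schwarz,
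\begin{equation}\label{eq:short}
\E\sum_s\bigl|2^{-k}N(s)-q(s\mid\theta)\bigr|\le\sqrt{2^{-k}K_q}\le\varepsilon.
\end{equation}

\step{Step 2: Invert the hashed circuits.}
Let $L=O(t)$ be the least integer with $2^{L\Delta}\ge2^k/\varepsilon$. For $1\le i\le L$, draw a uniform binary matrix $h_i$ with $i\Delta$ rows and $k$ columns, and put $f_i(x)=(f(x),h_ix)$.

We find preimages under $f_i$ with failure probability at most $\varepsilon'=\varepsilon/L$, using the amplification of \citet{Yao1982}. Let $d=\lceil4/\varepsilon'\rceil$. The $d$-fold direct product of $f_i$ has $O(t^2\log n)$ inputs, so $\Inv(\omega^C)$ inverts it when $C$ is large. Call $y$ bad if, at each position, planting $y$ there among fresh random images gives success probability below $1/(4d)$. If bad images had mass above $\varepsilon'/2$, the total success probability would be below $(1-\varepsilon'/2)^d+1/4<1/2$. So they have mass at most $\varepsilon'/2$. For any other image, polynomially many attempts at each position succeed with probability at least $1-\varepsilon'/2$.

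Draw and fix a tape for each of these $L$ algorithms. Let $G_i(s)$ be the number of $z\in\{0,1\}^{i\Delta}$ for which algorithm $i$ returns a preimage of $(s,z)$. Different values of $z$ have different preimages, so $G_i(s)\le N(s)$.

For $N(s)>0$, let $i(s)$ be the least $i\ge1$ with $2^{i\Delta}\ge N(s)/\varepsilon$. Then $2^{i(s)\Delta}\le2^\Delta N(s)/\varepsilon$. Take a uniform $x$ and let $s=f(x)$. With probability at most $\varepsilon$, another preimage of $s$ shares the value $h_{i(s)}x$. With probability at most $\varepsilon$, some algorithm $i$ fails on $f_i(x)$. Every $x$ that avoids both events contributes its own $z$ to $G_{i(s)}(s)$. Hence
\begin{equation}\label{eq:deficit}
\E\sum_{s:N(s)>0}2^{-k}\bigl(N(s)-G_{i(s)}(s)\bigr)\le2\varepsilon.
\end{equation}

\step{Step 3: Estimate the likelihoods.}
Put $\xi=\varepsilon^22^{-\Delta}$. For each $i$, draw polynomially many values $z$, to be used for all signals. Let $\hat G_i(s)$ be $2^{i\Delta}$ times the fraction of them on which algorithm $i$ finds a preimage of $(s,z)$. This is zero when $N(s)=0$, and $f$ has at most $2^k$ images. By Hoeffding's inequality, with probability at least $1-\varepsilon$ we have $|\hat G_i(s)-G_i(s)|\le\xi2^{i\Delta}$ for all $i$ and $s$. Define
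\[
\hat N(s)=\max\Bigl\{0,\ \max_i\bigl(\hat G_i(s)-\xi2^{i\Delta}\bigr)\Bigr\},\qquad \hat q(s\mid\theta)=2^{-k}\hat N(s).
\]
On this event, every image $s$ satisfies
\[
0\le N(s)-\hat N(s)\le N(s)-G_{i(s)}(s)+2\varepsilon N(s).
\]
By \eqref{eq:short} and \eqref{eq:deficit}, the $\ell_1$ error of $\hat q(\cdot\mid\theta)$ is then bounded by a nonnegative variable of mean at most $5\varepsilon$. Overall, the error exceeds $\sqrt\varepsilon$ with probability at most $\varepsilon+5\sqrt\varepsilon\le6\sqrt\varepsilon$. Choose $\varepsilon$ with $6|\Theta|\sqrt\varepsilon\le\delta$ and $2\umax\sqrt\varepsilon\le(1-c)\VNI$, and apply Lemma~\ref{lem:plugin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invert}(ii)]
Let $f$ have length $n$ and $k\le t\Delta$ inputs, and put $N(y)=|f^{-1}(y)|$.

\step{Step 1: Learn a parity of the input.}
Let $L$ be the least power of two that is at least $t+4$. Draw $x,r\in\{0,1\}^k$ and $i\in\{1,\dots,L\}$ uniformly. Draw a uniform $L\Delta\times k$ binary Toeplitz matrix $h$, and let $h_i$ be its first $i\Delta$ rows. As in \citet{HILL1999}, consider
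\[
Y=(f(x),i,h,h_ix,r),\qquad B=\langle r,x\rangle\bmod2,
\]
with $Y$ encoded at a fixed length. This uses $O(t\Delta)$ random bits, so $Y$ takes $K_0=n^{O(t)}$ values. Put $\varepsilon=1/(256L)$. Then $K_0^{C_1\varepsilon^{-8}}=n^{O(t^9)}\le n^{t^C}$ for large $C$. With probability at least $0.9$, Lemma~\ref{lem:learn} gives $\hat p$ with mean absolute error at most $\varepsilon$. Condition on this event.

\step{Step 2: Decode at the right hash length.}
For an image $y$, let $i(y)$ be the least $i\ge1$ with $2^{i\Delta}\ge16N(y)$. Then $i(y)\le L$ and $2^{i(y)\Delta}\le16\cdot2^\Delta N(y)$. Call $(x,h)$ good if the following hold at $i=i(f(x))$:
\begin{enumerate}
\item[(a)] no other preimage of $f(x)$ has the hash value $h_ix$;
\item[(b)] $\E_r\bigl|\hat p(Y)-\Pr[B=1\mid Y]\bigr|\le1/16$.
\end{enumerate}
By (F4), (a) fails with probability at most $1/16$. For every $(x,h)$, the event $i=i(f(x))$ has probability $1/L$. So the left side of (b) has mean at most $\varepsilon L=1/256$, and (b) fails with probability at most $1/16$. Thus $(x,h)$ is good with probability at least $7/8$.

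For a good pair, (a) gives $\Pr[B=1\mid Y]=B$ for every $r$. By (b), rounding $\hat p(Y)$ gives a bit $b(r)$ that equals $\langle r,x\rangle\bmod2$ for at least $7/8$ of all $r$. If $e_j$ is a unit vector, then $b(r)\oplus b(r\oplus e_j)=x_j$ with probability at least $3/4$. Majority votes therefore recover $x$ from $(f(x),i,h,h_ix)$ with probability at least $1/2$. This is the elementary case of the decoder of \citet{GL1989}.

\step{Step 3: Guess the hash value.}
Given $y$, make $2^{\Delta+8}$ independent attempts for each $i$. An attempt draws $h$ and a uniform $z\in\{0,1\}^{i\Delta}$, runs the decoder on $(y,i,h,z)$, and checks whether the output is a preimage of $y$.

Let $a(y)$ be the probability that $(x,h)$ is good given $f(x)=y$. By Markov's inequality, $a(f(x))\ge1/2$ with probability at least $3/4$. For fixed $h$, the good preimages of $y$ have distinct hash values. So if $a(y)\ge1/2$, an attempt at $i(y)$ succeeds with probability at least
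\[
\tfrac12\,a(y)N(y)2^{-i(y)\Delta}\ge2^{-\Delta-6}.
\]
Some attempt then succeeds with probability at least $1-e^{-4}>0.9$. The overall success probability exceeds $0.9\cdot0.75\cdot0.9>1/2$, and the running time is polynomial in $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:owf}]
For (i), take $\omega(n)=n+2$. This scale and its powers place no restriction on samplers or on circuits, so Theorem~\ref{thm:invert} gives the equivalence.

For (ii), let $\omega$ be an unbounded scale. Then $\omega'=\max\{2,\lfloor\omega^{1/C}\rfloor\}$ is an unbounded scale with $\omega'(n)^C\le\omega(n)$ for all large $n$. The finitely many remaining circuits can be handled by exhaustive search. By Theorem~\ref{thm:invert}, a selector exists for some unbounded scale if and only if $\Inv$ holds for some unbounded scale.

If $\Inv(\omega)$ holds, pad a circuit with $k$ inputs to length at least $\max\{n,2^{\lceil k/\omega(k)\rceil}\}$. Since $n\ge k$, the padded circuit is covered, and it is inverted in time $2^{O(k/\omega(k))}n^{O(1)}$. Conversely, an inverter with this running time gives $\Inv(\omega'')$ for $\omega''(n)=\omega(\lceil\log n\rceil)$. Indeed, if $k\le\omega''(n)\log n$, then either $k\le\lceil\log n\rceil$ or $\omega(k)\ge\omega''(n)$. In both cases $k/\omega(k)\le\lceil\log n\rceil$.

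For (iii), an ex ante selector is a PAC selector, and it implies $\cc{prP}=\cc{prBPP}$ by Theorem~\ref{thm:bounded}. For the converse, apply (i) or (ii) with parameters satisfying $c'(1-\delta')>c$, and then use Lemma~\ref{lem:derand}.
\end{proof}

\section{Preliminaries}\label{app:prelim}

A promise problem has disjoint sets of yes-instances and no-instances, and an algorithm may answer arbitrarily on other inputs. The classes $\cc{prP}$ and $\cc{prBPP}$ contain the promise problems solvable in deterministic and in bounded-error randomized polynomial time, respectively. We use the following facts.

\paragraph{(F1) Exact counting.}
Deciding whether a circuit accepts at least a given number of inputs is $\cc{PP}$-complete. By binary search, this number of inputs is computable in deterministic polynomial time if and only if $\cc P=\cc{PP}$. It is computable in bounded-error randomized polynomial time if and only if $\cc{BPP}=\cc{PP}$.

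\paragraph{(F2) Approximate counting.}
Fix $\xi>0$. The number of inputs accepted by a circuit can be approximated within a factor $1\pm\xi$ in deterministic polynomial time with a $\Sigma_2^p$ oracle. The same accuracy can be achieved with probability at least $1-\xi$ in randomized polynomial time with an $\cc{NP}$ oracle \citep{Stockmeyer1985,JVV1986}.

\paragraph{(F3) Derandomization.}
The equality $\cc{prP}=\cc{prBPP}$ holds if and only if the acceptance probability of a circuit of length $n$ can be approximated within $\eta$ in deterministic time polynomial in $n/\eta$. It already follows from a deterministic polynomial-time algorithm that distinguishes acceptance probability at least $1/2$ from acceptance probability $0$ (\citealp{BF1999}; see also \citealp[Chapter 3]{Vadhan2012}). It follows from $\cc P=\cc{NP}$ by (F2). It also holds if some problem decidable in time $2^{O(n)}$ requires circuits of size $2^{\Omega(n)}$ for all large $n$ \citep{IW1997}. It implies $\cc{NEXP}\not\subseteq\cc{P/poly}$ \citep{IKW2002}.

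\paragraph{(F4) Hashing.}
Let $G$ be a uniform binary matrix, or a uniform binary Toeplitz matrix, with $\ell$ rows. Then $\Pr[Gx=Gx']=2^{-\ell}$ for $x\ne x'$. We use the following form of the leftover hash lemma \citep{HILL1999}. Suppose that $(Y,X)$ is independent of $G$, and that $\Pr(X\mid Y)\le2^{-\ell-d}$ except with probability $\zeta$. Then
\[
d_{\mathrm{TV}}\bigl((Y,G,GX),(Y,G,U_\ell)\bigr)\le\zeta+2^{-d/2-1}.
\]

\end{document}
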